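\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\net}{\mathsf{Net}}
\newcommand{\rob}{\mathsf{RoB}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\E}{\mathbb{E}}

\title{Locating Depots for Buy-at-Bulk Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In buy-at-bulk location problems, depots are opened in a metric space and clients are connected to them using $K$ types
of cables (or vehicles), each with its own capacity and cost per unit length. Constant-factor approximations were known
when there is one type, and when the depots are fixed. With many types and opening costs for depots, the best ratios
have been $O(K)$ and $O(\log n)$ for more than twenty years. We give an $18$-approximation algorithm for this problem,
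and a $54$-approximation algorithm for the version in which at most $k$ depots may be opened.

Both results follow from a structural theorem. For any demands and cable types, there is a concave function
$\varphi_j$ for each client $j$ such that, for \emph{every} set $S$ of depots, the cost $\net(S)$ of the cheapest
network satisfies
$$\net(S)\ \le\ \sum_j \varphi_j\big(d(j,S)\big)\ \le\ 17.87\cdot\net(S).$$
Locating depots under arbitrary economies of scale thus reduces to facility location or $k$ median with penalties.

The same method improves the ratio for single-sink buy-at-bulk from $20.41$ to $15.3$, and shows that the natural
linear program for buy-at-bulk facility location has constant integrality gap.
\end{abstract}

\section{Introduction}

Where to place depots and how to move goods are decisions that depend on each other. Classical facility location hides
this dependence by charging each client for its distance to the nearest depot. Transport costs, however, are shared
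among clients, and the field of location routing~\cite{NS07} treats the two decisions together. G{\o}rtz and
Nagarajan~\cite{GN11} showed how to place $k$ depots for a fleet of identical capacitated vehicles within a constant
factor of optimal. In their setting the routing cost is roughly a median term plus a spanning tree term, and one local
search controls both. We show that a constant factor is achievable under arbitrary economies of scale.

The standard model for such costs is \emph{buy-at-bulk}. The input is a finite metric $(V,d)$, a set $C\subseteq V$ of
$n$ clients with positive integer demands $q_j$, and $K$ cable types. Type $h$ has a positive integer capacity $u_h$
and costs $\sigma_h>0$ per unit length. We write $\delta_h=\sigma_h/u_h$. A \emph{network} for a nonempty depot set
$S\subseteq V$ installs any number of cables on each pair of points, so that all demands can flow to $S$ simultaneously.
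Let $\net(S)$ be the least cost of a network for $S$. In the \emph{unsplit} version each demand must follow a single
path.

A cable can be read as a vehicle of a mixed fleet driving along an edge, where goods may change vehicles at any point.
Making the vehicles return costs at most a factor of two. With one type and demands not exceeding its capacity,
$\net(S)$ is within a constant factor of the capacitated vehicle routing cost, by the bounds recalled
in~\cite[Section 2]{GN11}.

Depots are chosen from a set $F\subseteq V$ of sites. In \emph{buy-at-bulk facility location}, site $i$ has an opening
cost $o_i\ge0$ and we minimize $\sum_{i\in S}o_i+\net(S)$. In \emph{buy-at-bulk $k$ median} we minimize $\net(S)$
subject to $|S|\le k$.

We reduce both problems to their classical counterparts with penalties~\cite{CKMN01}. A \emph{penalty objective} is a
function
$$\Phi(S)=\sum_{(j,w,p)} w\cdot\min\{p,\ d(j,S)\},$$
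given by a list of terms, each consisting of a client $j$, a weight $w\ge0$ and a penalty $p\in[0,\infty]$. A client
may occur in several terms. Here $d(j,S)$ is the distance from $j$ to the nearest point of $S$, and
$d(j,\emptyset)=\infty$.

\subsection{Our Results}

All our algorithms are randomized and run in polynomial time, and ratios refer to expected cost.

\begin{theorem}\label{th:main}
Buy-at-bulk facility location has an $18$-approximation algorithm, and buy-at-bulk $k$ median has a
$54$-approximation algorithm. In the unsplit versions the ratios are $36$ and $108$.
\end{theorem}

To our knowledge these are the first constant factors for either problem. The ratios $18$ and $54$ also hold when the
cost per unit length is any nondecreasing subadditive function of the flow. Theorem~\ref{th:main} is proved in
Section~\ref{sec:loc} from the following result.

\begin{theorem}\label{th:sep}
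Given the metric, the demands and the cable types, one can sample in polynomial time a penalty objective $\Phi$ such
that the following hold for every nonempty $S\subseteq V$.
\begin{enumerate}
\item[(a)] For every outcome $\Phi$, a network for $S$ of expected cost at most $\Phi(S)$ can be built in polynomial
time. In particular $\net(S)\le\Phi(S)$.
\item[(b)] $\E[\Phi(S)]\le 17.87\cdot\net(S)$.
\end{enumerate}
\end{theorem}

Grouping the terms of $\E[\Phi]$ by client gives the concave functions $\varphi_j$ of the abstract. So, up to a
constant factor, the sharing of cables can be priced client by client \emph{before any depot is chosen}.

The difficulty is the following. Constant-factor algorithms for fixed depots work in rounds, gathering demand into
larger and larger loads. If each round opens the depots it needs, the opening cost (or the bound $k$) is spent up to
$K$ times. The depots must therefore be chosen for all rounds at once, although the input of each round depends on them.

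We proceed in two steps. In Section~\ref{sec:redn} we approximate $\net(S)$ by a sum of rent-or-buy costs, all on the
\emph{original} demands and with prices that do not depend on $S$. In Section~\ref{sec:rob} we approximate each
rent-or-buy cost by a penalty objective. The key is Lemma~\ref{lem:tree}. Fix a rooted minimum spanning tree on some
terminals, and let each terminal take the shorter of its parent edge and its edge to the nearest depot. For every
depot set, the result is within a factor of two of the best Steiner forest.

The first step also improves the classical case of one fixed depot, called \emph{single-sink buy-at-bulk}. The best
ratios we know of are $20.41$, and $40.82$ in the unsplit version~\cite{GR10}.

\begin{theorem}\label{th:ss}
Single-sink buy-at-bulk has a $15.3$-approximation algorithm, and a $30.6$-approximation algorithm in the unsplit
version.
\end{theorem}

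In Section~\ref{sec:lp} we consider the natural flow relaxation of buy-at-bulk facility location. The known bound for a
relaxation of this kind was $O(K)$~\cite{FRSS19}.

\begin{theorem}\label{th:gap}
The flow relaxation of buy-at-bulk facility location has integrality gap at most $56$.
\end{theorem}

We describe the algorithms with exact real probabilities. Polynomially many bits of precision suffice, since all the
stated ratios have slack.

\subsection{Related Work}

For identical vehicles, G{\o}rtz and Nagarajan~\cite{GN11} obtained ratio $12+\epsilon$ with $k$ depots. With opening
costs, Harks, K\"onig and Matuschke~\cite{HKM13} obtained $4.38$, later improved in~\cite{ZXW25}. We do not improve
these one-type constants. Ravi and Sinha~\cite{RS06} gave a constant factor for facility location with one cable type
and ratio $O(K)$ for $K$ types. Ratio $O(\log n)$ follows from the cost-distance algorithm of Meyerson, Munagala and
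Plotkin~\cite{MMP08}. Friggstad, Rezapour, Salavatipour and Soto~\cite{FRSS19} obtained $O(K)$ by LP rounding, and a
constant for a variant in which the depots must also be connected to one another. There is an approximation scheme on
trees~\cite{NV25}. Zhao and Xiao~\cite{ZX26} recently gave a constant factor for one cable type with hard depot
capacities, and their paper surveys the area. Our depots are uncapacitated.

For a single sink, the first constant factor is due to Guha, Meyerson and Munagala~\cite{GMM09}. Improvements
include~\cite{T02,GKPR07,GI06,GR10}. If the cost function may vary from edge to edge, even this case has no constant
factor under a standard complexity assumption~\cite{CGNS08}.

We use several ideas from this literature. Collecting demand on a tree, rounding it at random and sending it back to
the clients comes from Gupta, Kumar, P\'al and Roughgarden~\cite{GKPR07}, as does sampling clients to solve
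rent-or-buy. Grandoni and Italiano~\cite{GI06} already selected cable types at random. We use a different rule, based
on randomly shifted geometric rounding as in~\cite{CNS04}. Viewing a concave cost as a sum of rent-or-buy costs goes
back to Goel and Estrin~\cite{GE05}, and the simultaneous tree of Goel and Post~\cite{GP12} could replace
Section~\ref{sec:redn} at the price of a larger constant. Lemma~\ref{lem:sample} is a form of the core detouring
argument of Eisenbrand, Grandoni, Rothvo{\ss} and Sch\"afer~\cite{EGRS10}. Charging each terminal for its parent edge
is Bird's cost allocation~\cite{B76}. Our contribution is to truncate these charges at the depot distance and to make
the whole construction independent of the depots.

\section{Reducing buy-at-bulk to rent-or-buy}\label{sec:redn}

An \emph{$S$-forest} is a forest $H$ whose vertex set contains $S$ and whose components each contain exactly one depot,
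their root. Let $d(H)$ be its length and $d(j,H)$ the distance from $j$ to its nearest vertex. Given a buying price $b$
and a renting price $r$, the \emph{rent-or-buy cost} of $H$ is
$$b\cdot d(H)+r\cdot\sum_{j\in C}q_j\,d(j,H).$$
One of the prices may be infinite, with $\infty\cdot0=0$. Thus $r=\infty$ forces $H$ to contain all clients, and
$b=\infty$ forces $H$ to have no edges.

A \emph{flow to $S$} routes all demands to $S$, and $f_e\ge 0$ denotes its net amount on edge $e$. We need a standard
fact.

\begin{claim}\label{cl:forest}
Let $f$ be a flow to $S$.
\begin{enumerate}
\item[(a)] Let $g$ be nondecreasing and concave on $[0,\infty)$ with $g(0)=0$. In polynomial time we can turn $f$ into
a flow on an $S$-forest without increasing $\sum_e d_e\,g(f_e)$.
\item[(b)] For any prices $b,r$, some $S$-forest has rent-or-buy cost at most $\sum_e d_e\min\{b,rf_e\}$.
\end{enumerate}
\end{claim}

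\begin{proof}
Contract $S$. If the support of $f$ contains an undirected cycle, push flow around it. As long as no edge changes
direction, the cost is concave in the amount pushed, and it is monotone if the cycle is directed. So we can empty an
edge without raising the cost. Repeating this proves (a).

For (b), apply (a) with $g(x)=\min\{b,rx\}$. In the resulting forest, flow does not decrease towards the roots. Hence
the edges with $rf_e>b$, together with $S$, form an $S$-forest $H$. Each client reaches $H$ along its flow path using
only the other edges, so $\sum_j q_j\,d(j,H)\le\sum_{e\notin H}d_ef_e$.
\end{proof}

\paragraph{Selecting cable types.}
Draw $\theta,\theta'$ independently and uniformly from $[0,1)$. For each type $h$, round $\sigma_h$ up to the nearest
number $\hat\sigma_h$ in $\{4^{z+\theta}:z\in\mathbb Z\}$. Likewise round $\delta_h$ up to the nearest number
$\hat\delta_h$ in $\{4^{z+\theta'}:z\in\mathbb Z\}$. Then $\hat\sigma_h=4^{\xi}\sigma_h$ and
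$\hat\delta_h=4^{\eta}\delta_h$, where $\xi,\eta$ are independent and uniform in $[0,1)$. In particular,
\begin{equation}\label{eq:round}
\E[\hat\sigma_h]=\frac{3}{\ln4}\,\sigma_h,\qquad \E[\hat\delta_h]=\frac{3}{\ln4}\,\delta_h .
\end{equation}

Call $(\hat\sigma_h,\hat\delta_h)$ the \emph{cell} of $h$. Among the cells that occur, consider those that are minimal
in the coordinatewise order. From each of them select one type with the least product $\sigma_h\delta_h$. Renumber the
types so that the selected ones are $1,\dots,m$, in increasing order of $\hat\sigma$. By minimality,
$$\hat\sigma_{t+1}\ge4\hat\sigma_t\quad\text{and}\quad\hat\delta_{t+1}\le\hat\delta_t/4\qquad\text{for }1\le t<m.$$
For every type $h$, fix a selected type $t(h)$ with $\hat\sigma_{t(h)}\le\hat\sigma_h$ and
$\hat\delta_{t(h)}\le\hat\delta_h$.

There will be $m+1$ rounds, with prices
$$(b_t,r_t)=\begin{cases}
(\sigma_1,\ \infty) & t=1,\\
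(\sigma_t,\ \delta_{t-1}+\delta_t) & 2\le t\le m,\\
(\infty,\ \delta_m) & t=m+1.
\end{cases}$$
Let $\cost_t(H)$ be the rent-or-buy cost of $H$ at prices $(b_t,r_t)$, and let $\rob_t(S)$ be its minimum over all
$S$-forests. The next two lemmas show that $\sum_t\rob_t(S)$ approximates $\net(S)$.

\begin{lemma}\label{lem:combine}
Given $S$-forests $H_1,\dots,H_{m+1}$, we can build in polynomial time a network for $S$ of expected cost at most
$\sum_t\cost_t(H_t)$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. We define random nonnegative integer demands $q^t_j$, with $q^0=q$ and
$q^{m+1}=0$. For $1\le t\le m$, each $q_j^t$ will be a multiple of $u_t$ with $\E[q^t_j]=q_j$. Round $t$ installs
cables that carry a flow with net outflow $q^{t-1}_v-q^t_v$ at each $v\notin S$. (Non-clients always have demand zero.)

Let $t\le m$, and let $\pi(j)$ be a vertex of $H_t$ nearest to $j$. List the clients according to the position of
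$\pi(j)$ in a depth-first order of $H_t$. Give them consecutive blocks of integers, the block of $j$ having size
$q_j^{t-1}$. Mark the integers in a uniformly random residue class modulo $u_t$. Let $q_j^t$ be $u_t$ times the number
of marks in the block of $j$. Then $\E[q_j^t\mid q^{t-1}]=q_j^{t-1}$. The flow of round $t$ has three parts.
\begin{itemize}
\item Send $q_j^{t-1}$ from $j$ to $\pi(j)$ on $q_j^{t-1}/u_{t-1}$ cables of type $t-1$.
\item Send $q_j^{t}$ from $\pi(j)$ to $j$ on $q_j^{t}/u_{t}$ cables of type $t$.
\item On each edge of $H_t$, send towards the root the signed amount $\sum(q_j^{t-1}-q_j^t)$, summed over the clients
$j$ with $\pi(j)$ below that edge. These clients have consecutive blocks, so the amount is less than $u_t$ in absolute
value. One cable of type $t$ suffices.
\end{itemize}
For $t=1$ we have $\pi(j)=j$, and the first two parts are absent. The net outflows are as required, and the expected
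cost is $\cost_t(H_t)$.

In round $m+1$, send $q_j^m$ from $j$ to its nearest depot on cables of type $m$. The expected cost is
$\delta_m\sum_jq_j\,d(j,S)=\cost_{m+1}(H_{m+1})$.

The sum of all these flows fits in the installed cables and has net outflow $q_v$ at every $v\notin S$. Decompose it
into paths and cycles, and discard the cycles and the paths that start in $S$. What remains is a flow to $S$.
\end{proof}

\begin{lemma}\label{lem:select}
For every nonempty $S$ we have $\E\big[\sum_t\rob_t(S)\big]\le\kappa\cdot\net(S)$, where
$$\kappa=\frac{21}{2\ln4}-\frac{9}{2(\ln4)^2}<5.233 .$$
\end{lemma}

\begin{proof}
Let $G(x)=\sum_{t=1}^{m+1}\min\{b_t,r_tx\}$. Take an optimal network for $S$ and a flow $f$ to $S$ in it. By
Claim~\ref{cl:forest}(b), $\sum_t\rob_t(S)\le\sum_ed_e\,G(f_e)$. The function $G$ is nondecreasing and subadditive, so
$G(f_e)$ is at most the sum of $G(u_h)$ over the cables installed on $e$, where $h$ is the type of the cable. It
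therefore suffices to prove that $\E[G(u_h)]\le\kappa\,\sigma_h$ for every type $h$.

Let $s=t(h)$. Using the buying price in rounds $t\le s$ and the renting price in the later rounds,
$$G(u_h)\ \le\ \sum_{t\le s}\sigma_t\ +\ \delta_su_h\ +\ 2\sum_{s<t\le m}\delta_tu_h .$$
The terms $\sigma_t$ with $\hat\sigma_t<\hat\sigma_h$ sum to at most
$\hat\sigma_h(\frac14+\frac1{16}+\cdots)=\hat\sigma_h/3$. Similarly, the terms involving a $\delta_t$ with
$\hat\delta_t<\hat\delta_h$ sum to at most $2\hat\delta_hu_h/3$. By~\eqref{eq:round} and $\delta_hu_h=\sigma_h$, these
two bounds have total expectation $3\sigma_h/\ln4$.

At most two terms remain: $\sigma_s$ if $\hat\sigma_s=\hat\sigma_h$, and $\delta_su_h$ if $\hat\delta_s=\hat\delta_h$.
Write them as $\alpha\sigma_h$ and $\beta\sigma_h$, where $\alpha=\sigma_s/\sigma_h$ and $\beta=\delta_s/\delta_h$. Let
$\zeta=\max\{\hat\sigma_h/\sigma_h,\ \hat\delta_h/\delta_h\}$, so that $\alpha,\beta\le\zeta$. If only one term remains,
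it is at most $\zeta\sigma_h$. If both remain, then $s$ and $h$ have the same cell, and the selection rule gives
$\alpha\beta\le1$. Expanding $(\zeta-\alpha)(\zeta-\beta)\ge0$ then yields $\alpha+\beta\le\zeta+1/\zeta$.

In every case the remaining terms sum to at most $(\zeta+1/\zeta)\sigma_h$. Since $\log_4\zeta$ is the maximum of two
independent uniform variables,
$$\E[\zeta+1/\zeta]=\int_0^12x\,(4^x+4^{-x})\,dx=\frac{15}{2\ln4}-\frac9{2(\ln4)^2}.$$
Adding $3/\ln4$ gives $\kappa$.
\end{proof}

\section{Reducing rent-or-buy to a penalty objective}\label{sec:rob}

We begin with the cost of connecting a given set $Z\subseteq C$ to the depots. Take a minimum spanning tree of $(Z,d)$
and root it anywhere. For $j\in Z$, let $a_j$ be the length of the edge from $j$ to its parent, with $a_j=\infty$ at
the root. Define the penalty objective
$$T_Z(S)=\sum_{j\in Z}\min\{a_j,\ d(j,S)\}.$$
The numbers $a_j$ depend only on $Z$.

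\begin{lemma}\label{lem:tree}
Let $S$ be any nonempty depot set.
\begin{enumerate}
\item[(a)] An $S$-forest that contains $Z$ and has length $T_Z(S)$ can be found in polynomial time.
\item[(b)] $T_Z(S)\le2\,d(H)$ for every $S$-forest $H$ that contains $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join each $j\in Z\setminus S$ to its parent if $a_j<d(j,S)$, and to its nearest depot otherwise. Following these edges
from any vertex of $Z$ leads up the spanning tree and eventually into $S$. This proves (a).

For (b), consider a component $H'$ of $H$ with depot $s$, and let $A$ be its set of vertices in $Z$. Assume
$A\ne\emptyset$, and let $j^*\in A$ maximize $a_j$. There is a walk from $j^*$ to $s$ that traverses the $j^*$--$s$ path
of $H'$ once and every other edge of $H'$ twice. Shortcutting it gives a path $P$ with vertex set $A$ and
\begin{equation}\label{eq:walk}
d(P)\le2\,d(H')-d(j^*,s).
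\end{equation}

For $\tau\ge0$, delete the edges longer than $\tau$ from the spanning tree of $Z$. Each resulting subtree has exactly
one vertex with $a_j>\tau$, namely its top vertex. Since the spanning tree is minimum, vertices of different subtrees
are at distance more than $\tau$. So if $n_\tau$ vertices of $A$ have $a_j>\tau$, then $P$ visits at least $n_\tau$
subtrees and has at least $n_\tau-1$ edges longer than $\tau$. Writing $x^+=\max\{x,0\}$, we get
$$\sum_{j\in A\setminus\{j^*\}}a_j=\int_0^\infty(n_\tau-1)^+\,d\tau\ \le\ d(P).$$
The term of $j^*$ in $T_Z(S)$ is at most $d(j^*,s)$. By~\eqref{eq:walk}, the terms of $A$ sum to at most $2\,d(H')$.
Summing over the components proves (b).
\end{proof}

We apply this to random sets. A \emph{$\lambda$-sample} contains each client $j$ independently with probability
$1-e^{-\lambda q_j}$.

\begin{lemma}\label{lem:sample}
Let $H$ be an $S$-forest, let $\Lambda=\sum_jq_j\,d(j,H)$, and let $Z$ be a $\lambda$-sample.
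\begin{enumerate}
\item[(a)] The shortest $S$-forest containing $Z$ has expected length at most $d(H)+\lambda\Lambda$.
\item[(b)] $\E\big[\sum_jq_j\,d(j,Z\cup S)\big]\le2\Lambda+d(H)/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(j)$ be a vertex of $H$ nearest to $j$. For (a), add the edge from $j$ to $\pi(j)$ for each $j\in Z$ outside
$H$, and use $\Pr[j\in Z]\le\lambda q_j$.

For (b), contract $S$ and take a tour from $S$ that traverses every edge of $H$ twice. List the clients in the order in
which the tour first visits $\pi(j)$. Partition $[0,W)$, where $W=\sum_jq_j$, into consecutive intervals $I_j$ of
length $q_j$ in this order. The $n$ first visits cut the tour into $n+1$ stretches, possibly empty. These correspond in
order to the $n+1$ endpoints of the intervals.

Generate $Z$ from a Poisson process of rate $\lambda$ on the whole real line, by taking the clients whose interval
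contains a point of the process. For $x\in\mathbb R$, let $x+\Delta_x$ be the point of the process nearest to $x$. The
distribution of $\Delta_x$ does not depend on $x$, and $\E|\Delta_x|=1/(2\lambda)$.

With each $x\in I_j$ we associate a walk from $j$ to $Z\cup S$. It first goes to $\pi(j)$. It then follows the tour,
forwards or backwards, along the stretches of the endpoints that lie between $x$ and $x+\Delta_x$. If
$x+\Delta_x\notin[0,W)$, the walk has reached $S$. Otherwise $x+\Delta_x\in I_{j'}$ for some $j'\in Z$. The walk is then
at $\pi(j')$, and it takes a last step to $j'$.

Integrate the expected lengths of these walks over $x\in[0,W)$. The first steps contribute $\Lambda$. For each endpoint
$c$,
$$\int_{\mathbb R}\Pr[c\text{ lies between }x\text{ and }x+\Delta_x]\,dx=\E|\Delta_0|=\frac1{2\lambda},$$
so the stretches, whose total length is $2\,d(H)$, contribute at most $d(H)/\lambda$. Finally
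$\int_{\mathbb R}\Pr[x+\Delta_x\in I_{j'}]\,dx=q_{j'}$, so the last steps contribute at most $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
Select cable types as in Section~\ref{sec:redn}. Let $Z_1=C$ and $Z_{m+1}=\emptyset$. For $2\le t\le m$, let $Z_t$ be a
$\lambda_t$-sample with $\lambda_t=r_t/(\sqrt2\,b_t)$. Define $\Phi=\sum_{t=1}^{m+1}\Phi_t$, where
\begin{equation}\label{eq:phi}
\Phi_t(S)=b_t\,T_{Z_t}(S)+r_t\sum_{j\in C\setminus Z_t}q_j\min\{d(j,Z_t),\ d(j,S)\}.
\end{equation}
The two infinite prices multiply empty sums. Hence $\Phi$ is a penalty objective with $n(m+1)$ terms, and it was
constructed without reference to $S$.

Given $S$, let $H_t$ be the $S$-forest that Lemma~\ref{lem:tree}(a) provides for $Z_t$. It contains $Z_t\cup S$, so
$\cost_t(H_t)\le\Phi_t(S)$. Lemma~\ref{lem:combine} now gives part (a).

For part (b), condition on the selected types. Let $2\le t\le m$, let $H$ attain $\rob_t(S)$, and let
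$\Lambda=\sum_jq_j\,d(j,H)$. By Lemmas~\ref{lem:tree}(b) and~\ref{lem:sample},
$$\E[\Phi_t(S)]\le2b_t\big(d(H)+\lambda_t\Lambda\big)+r_t\Big(2\Lambda+\frac{d(H)}{\lambda_t}\Big)
=(2+\sqrt2)\,\rob_t(S).$$
Also $\Phi_1(S)\le2\,\rob_1(S)$ by Lemma~\ref{lem:tree}(b), and $\Phi_{m+1}(S)=\rob_{m+1}(S)$. Summing over $t$ and
applying Lemma~\ref{lem:select}, we obtain $\E[\Phi(S)]\le(2+\sqrt2)\,\kappa\cdot\net(S)\le17.87\cdot\net(S)$.
\end{proof}

\section{Choosing the depots}\label{sec:loc}

It remains to optimize a penalty objective. Under a cardinality bound we use the following result of Hajiaghayi,
Khandekar and Kortsarz.

\begin{theorem}[\cite{HKK12}]\label{th:hkk}
For every fixed $\epsilon>0$, multi-swap local search is a polynomial-time $(3+\epsilon)$-approximation algorithm for
$k$ median with penalties, that is, for minimizing a penalty objective over the sets of at most $k$ sites.
\end{theorem}

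Weights and repeated clients do not affect this result, because the analysis adds up one inequality for each term.
Indeed, the test swaps of~\cite{GT08} depend only on a map from each optimal depot to a nearest depot of the local
optimum. Such a map for $d$ also serves for every truncated metric $\min\{p,d\}$. The same swaps are used
in~\cite{GN11}.

With opening costs we can avoid almost all further loss. For $y\in\mathbb R_+^F$ with $\sum_iy_i\ge1$, let $y(j,\tau)$
be the total $y$-value of the sites within distance $\tau$ of $j$. Extend a penalty objective to such vectors by
$$\Phi(y)=\sum_{(j,w,p)}w\,\psi_j(p),\qquad\text{where}\quad \psi_j(p)=\int_0^p\big(1-y(j,\tau)\big)^+\,d\tau .$$
This function is convex and piecewise linear, and it equals $\Phi(S)$ at the indicator vector of $S$. The next lemma is
a simple case of the scaled randomized rounding in~\cite{CS03,BA10}.

\begin{lemma}\label{lem:fl}
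Given $y$ and $\Phi$, we can sample a nonempty $S\subseteq F$ with $\E\big[\sum_{i\in S}o_i\big]\le17\sum_io_iy_i$ and
$\E[\Phi(S)]\le(1+6e^{-15})\,\Phi(y)$.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the least radius with $y(j,\rho_j)\ge\frac12$, and let $F_j$ be the set of sites within that radius of
$j$. Scan the clients by nondecreasing $\rho_j$. If $F_j$ is disjoint from the sets chosen so far, choose it and open
its cheapest site. This costs at most $2\sum_io_iy_i$, and leaves every client $j$ within $3\rho_j$ of an open site.
In addition, open each site $i$ independently with probability $1-e^{-15y_i}\le15y_i$.

By convexity, $e^{-15x}\le(1-x)^++e^{-15}$ for all $x\ge0$. Therefore
$$\E[\min\{p,d(j,S)\}]\le\int_0^{\min\{p,3\rho_j\}}e^{-15\,y(j,\tau)}\,d\tau\le\psi_j(p)+3e^{-15}\min\{p,\rho_j\}.$$
The lemma follows since $\psi_j(p)\ge\frac12\min\{p,\rho_j\}$.
\end{proof}

For the unsplit versions we use a standard conversion. Let $g(x)=\min_h(\sigma_h+\delta_hx)$ for $x>0$, and $g(0)=0$.

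\begin{claim}\label{cl:unsplit}
From a network for $S$ of cost $N$ we can compute a flow $f$ to $S$ on an $S$-forest with $\sum_ed_e\,g(f_e)\le2N$, and
hence an unsplit network of cost at most $2N$.
\end{claim}

\begin{proof}
The function $g$ is nondecreasing, concave and subadditive, and $g(u_h)\le2\sigma_h$. So a flow in the given network
has $g$-cost at most $2N$. Apply Claim~\ref{cl:forest}(a). On each edge of the resulting forest install
$\lceil f_e/u_h\rceil$ cables of the type $h$ attaining $g(f_e)$. They cost at most $g(f_e)$ per unit length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $S^*$ be an optimal depot set. Sample $\Phi$ by Theorem~\ref{th:sep}, choose $S$ as described below, and build the
network of Theorem~\ref{th:sep}(a).

For facility location, minimize $17\sum_io_iy_i+\Phi(y)$ by linear programming and round $y$ by Lemma~\ref{lem:fl}. The
expected total cost is at most
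$$(1+6e^{-15})\Big(17\sum_{i\in S^*}o_i+\E[\Phi(S^*)]\Big)\le18\Big(\sum_{i\in S^*}o_i+\net(S^*)\Big).$$
For $k$ median, use Theorem~\ref{th:hkk} with $\epsilon=0.02$. The expected cost is at most
$3.02\cdot17.87\cdot\net(S^*)\le54\cdot\net(S^*)$.

The unsplit optimum is at least the split optimum, so Claim~\ref{cl:unsplit} gives the remaining two ratios.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ss}]
Here $S$ is known, so we can replace Lemma~\ref{lem:tree} by the $1.39$-approximation algorithm for Steiner
tree~\cite{BGRS13}. Let $H_t$ be its tree on $Z_t\cup S$, where now $\lambda_t=0.657\,r_t/b_t$. For $2\le t\le m$,
Lemma~\ref{lem:sample} gives
$$\E[\cost_t(H_t)]\le\max\Big\{1.39+\frac1{0.657},\ \ 2+1.39\cdot0.657\Big\}\cdot\rob_t(S)\le2.92\cdot\rob_t(S).$$
The first and last rounds have ratios $1.39$ and $1$. By Lemmas~\ref{lem:combine} and~\ref{lem:select}, the overall
ratio is at most $2.92\,\kappa<15.3$. Claim~\ref{cl:unsplit} handles the unsplit version.
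\end{proof}

We add two remarks. First, other constraints on $S$ can be handled whenever they can be handled for a penalty
objective. For example, Swamy's algorithm for matroid median with penalties~\cite{S16} yields a constant factor when
the depots have opening costs and must also be independent in a matroid.

Second, suppose that carrying $x\in\mathbb Z_+$ units costs $\gamma(x)$ per unit length, where $\gamma$ is
nondecreasing and subadditive, $\gamma(0)=0<\gamma(1)$, and $\gamma$ is given by an oracle. For each integer $z\ge0$,
take the largest $u\le\sum_jq_j$ with $\gamma(u)\le(1+\epsilon)^z\gamma(1)$, and create a cable of capacity $u$ and
cost $\gamma(u)$. This gives polynomially many types. Every relevant flow value $x$ fits in one cable of cost at most
$(1+\epsilon)\gamma(x)$, and any cables that carry $x$ cost at least $\gamma(x)$. For small $\epsilon$, the ratios $18$
and $54$ therefore carry over.

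\section{The flow relaxation}\label{sec:lp}

The relaxation is stated for the cost function $g$ of Claim~\ref{cl:unsplit}, which is within a factor of two of the
cable cost. The variable $y_i$ opens site $i$, and $z_e^h$ installs type $h$ on edge $e$. The variable $x^{jh}_{uv}$ is
the fraction of the demand of $j$ that moves from $u$ to $v$ on type $h$. For $e=\{u,v\}$ we write
$x_e^{jh}=x_{uv}^{jh}+x_{vu}^{jh}$.
\begin{align*}
\text{minimize}\quad&\sum_{i\in F}o_iy_i+\sum_e\sum_hd_e\Big(\sigma_hz_e^h+\delta_h\sum_{j\in C}q_jx_e^{jh}\Big)\\
\text{subject to}\quad&\textstyle\sum_hx^{jh}\text{ is a unit flow from $j$ to $F$, with at most $y_i$ ending at each $i$}
&&\forall j,\\
&x_e^{jh}\le z_e^h&&\forall j,h,e,\\
&x,y,z\ge0.
\end{align*}
We pass from fractional to integral forests with the following packing theorem.

\begin{theorem}[\cite{BFJ95}; see also~\cite{PS15}]\label{th:bfj}
Consider a digraph with rational arc capacities and a root $v_0$, in which every other vertex has at least as much
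capacity entering as leaving. There is a distribution on out-arborescences rooted at $v_0$, not necessarily spanning,
with two properties. Each arc appears with probability at most its capacity. Each vertex to which $v_0$ can send one
unit of flow appears with probability one.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Let $(x,y,z)$ be a rational optimal solution, and let $L$ be its value without the opening costs. Sample $\Phi$ as
in~\eqref{eq:phi}. We will show that
\begin{equation}\label{eq:frac}
\E[\Phi(y)]\le27.9\,L .
\end{equation}
Lemma~\ref{lem:fl} and Theorem~\ref{th:sep}(a) then give depots and a network of total cost at most $28$ times the LP
value. The forest of Claim~\ref{cl:unsplit} is an integral LP solution of at most twice that cost.

Condition on the selected types. In round $t$, call type $h$ \emph{large} if $t(h)\ge t$ and \emph{small} otherwise.
Put
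$$A_t=\sum_e d_e\sum_{h\text{ large}}z_e^h,\qquad B_t=\sum_jq_j\sum_ed_e\sum_{h\text{ small}}x_e^{jh}.$$
Note that $B_1=A_{m+1}=0$. We claim that for every round,
\begin{equation}\label{eq:fracround}
\E[\Phi_t(y)]\le4(1+\sqrt2)\Big(b_tA_t+\frac{r_tB_t}{\sqrt2}\Big).
\end{equation}

Fix $Z=Z_t$, and give both directions of each edge $e$ the capacity
$$c_e=\sum_{h\text{ large}}z_e^h+\sum_{j\in Z}\ \sum_{h\text{ small}}x_e^{jh}.$$
Add a root $v_0$ with an arc of capacity $y_i$ to each site $i$. Reversing the LP flow of $j$ shows that $v_0$ can send
one unit to any $j\in Z$. Apply Theorem~\ref{th:bfj} and delete $v_0$. We obtain a random set $S$ with
$\Pr[i\in S]\le y_i$, and an $S$-forest containing $Z$ of expected length at most $2\sum_ed_ec_e$. By the union bound,
$\Pr[d(j,S)>\tau]\ge1-y(j,\tau)$. Hence, by Lemma~\ref{lem:tree}(b),
$$T_Z(y)=\sum_{j\in Z}\psi_j(a_j)\le\E_S[T_Z(S)]\le4\sum_ed_ec_e .$$
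For $t=1$ this gives $\Phi_1(y)\le4b_1A_1$, which implies~\eqref{eq:fracround}.

For $2\le t\le m$, write $\lambda=\lambda_t$. Averaging over $Z$ gives $\E[T_Z(y)]\le4(A_t+\lambda B_t)$. To bound the
other part of $\Phi_t(y)$, let $e_j=\E[\psi_j(d(j,Z\setminus\{j\}))]$. The set $Z\setminus\{j\}$ is independent of the
event $j\in Z$, and $a_j\ge d(j,Z\setminus\{j\})$ whenever $j\in Z$. Therefore
$$\E\Big[\sum_{j\notin Z}q_j\,\psi_j(d(j,Z))\Big]=\sum_jq_j\exp(-\lambda q_j)\,e_j
\le\frac1\lambda\sum_j\big(1-\exp(-\lambda q_j)\big)\,e_j\le\frac1\lambda\,\E[T_Z(y)].$$
So $\E[\Phi_t(y)]\le4(b_t+r_t/\lambda)(A_t+\lambda B_t)$, which is~\eqref{eq:fracround} because
$\lambda=r_t/(\sqrt2\,b_t)$.

For $t=m+1$, observe that at least $1-y(j,\tau)$ of the flow of $j$ uses paths longer than $\tau$. Hence
$\Phi_{m+1}(y)=r_{m+1}\sum_jq_j\psi_j(\infty)\le r_{m+1}B_{m+1}$. This completes the proof of~\eqref{eq:fracround}.

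Now sum~\eqref{eq:fracround} over $t$. Apart from the factor $4(1+\sqrt2)$, the coefficients of $d_ez_e^h$ and of
$d_eq_jx_e^{jh}$ are
$$\sum_{t\le t(h)}b_t\le\frac43\,\hat\sigma_h\qquad\text{and}\qquad
\frac1{\sqrt2}\sum_{t>t(h)}r_t\le\frac5{3\sqrt2}\,\hat\delta_h\le\frac43\,\hat\delta_h .$$
By~\eqref{eq:round}, $\E[\Phi(y)]\le\frac{16(1+\sqrt2)}{\ln4}\,L$, which gives~\eqref{eq:frac}.
\end{proof}

\appendix

\section{Example showing that penalties are needed}

Theorem~\ref{th:sep} fails if $\Phi$ must be an ordinary median objective $\sum_jw_j\,d(j,S)$. Take the metric of a star
with center $u$, with $n\ge2$ unit-demand clients on edges of length $1$, and with one more leaf $v$ on an edge of
length $n-1$. There is a single cable type, of capacity $n$ and cost $1$. Then $\net(\{u\})=n$ and
$\net(\{v\})=2n-1$.

Every client is at distance $1$ from $u$ and at distance $n$ from $v$. So every median objective, and also the
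expectation of a random one, is exactly $n$ times larger at $\{v\}$ than at $\{u\}$. It cannot approximate both network
costs within a factor less than $n/2$.

\end{document}
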